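\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{num}[tm]{}

\newcommand{\oql}{\overline{\mathbb Q}_\ell}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\I}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\pH}{{}^p\!H}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ev}{\mathrm{Ev}}

\begin{document}

\title{Descent of the decomposition theorem for proper toric maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of de Cataldo's decomposition theorem for proper toric maps over finite fields. The splitting descends from the algebraic closure because the fiber product of a toric fibration with itself is paved by tori.
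\end{abstract}

\tableofcontents

\section{Introduction, notation, toric background, statement}

\subsection{Introduction}
The decomposition theorem of \cite{BBD} splits the proper direct image of an intersection complex into shifted simple perverse sheaves, but only after the finite ground field has been replaced by its algebraic closure. M.~de Cataldo \cite[Theorem 1.4.1]{dC} showed that for toric maps the splitting exists over the finite field itself, and he identified the summands. We give a simpler proof of this result, which is Theorem \ref{main} below. One inequality is misstated in \cite{dC}; Remark \ref{ineq} gives a counterexample and the correction.

The idea is to study the endomorphisms of the direct image. Let $\pi:W\to Y$ be a proper toric fibration with $W$ smooth. Over the algebraic closure, the endomorphism algebra of $R\pi_*\oql$ is dual to a cohomology group of $W\times_YW$, and this scheme is paved by split tori. An elementary lemma on such pavings shows that, modulo a nilpotent ideal, every endomorphism is defined over the finite field. So an indecomposable summand stays indecomposable over the algebraic closure, where \cite{BBD} says that it is simple up to shift. The same lemma computes Frobenius on the fibers of $\pi$, and this identifies the summands. A singular domain is handled by any toric resolution.

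The proof in \cite{dC} begins with a splitting theorem over finite fields for arbitrary proper maps, deduced from Chow's lemma, the relative hard Lefschetz theorem and Deligne's degeneration criterion. It continues with two inductions for constructibility and a retraction lemma for equivariant complexes. It then compares the fibers with smooth projective toric completions of quasi-projective resolutions, whose cohomology is known. Later, de Cataldo, Haines and Li \cite[Theorem 2.1.1]{dCHL} gave a general criterion for semisimplicity, which takes the semisimplicity of Frobenius on the fibers as its hypothesis. We use none of these results. No completion and no projective model appears below, and hard Lefschetz serves only for the inequality that expresses it. We share with \cite{dC} the decomposition theorem over the algebraic closure, the use of a resolution and of a contraction, and the final step through the Stein factorization.

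The individual tools are known. Lemma \ref{tori} is a special case of the results of Jannsen \cite[\S14]{Ja} and Totaro \cite{To} on linear varieties. The description of endomorphisms by the fiber product is in \cite[\S8.6]{CG}. It also underlies the work of Corti and Hanamura \cite{CH}, who suggest toric maps as a case where their motivic decomposition might be established. Deducing pointwise purity from a contraction goes back to Kazhdan and Lusztig \cite{KL}; for toric varieties see \cite{DL}, and for toric fibers over $\mathbb C$ see \cite{dMM}. Frobenius semisimplicity for sheaves on flag varieties is studied in \cite{AR}. What we add is the descent argument of Proposition \ref{summands}. We prove the lemma and the contraction statement in full.

\subsection{Notation}
Schemes are separated and of finite type over $\Fq$. We fix an algebraic closure $\F$ and a prime $\ell\nmid q$. A complex on $S$ is an object of $D^b_m(S,\oql)$, and a subscript $\F$ denotes base change. The groups $H^*(S,C)$ and $H^*_c(S,C)$ are always computed on $S_\F$, and constant coefficients $\oql$ are omitted. The geometric Frobenius $\Fr$ acts on these groups, and it acts on $\oql(-1)$ by $q$.

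We write $I_V(L)$ for the perverse intersection complex of a variety $V$ with coefficients in $L$. We set $I_V=I_V(\oql)$ and $\I_V=I_V[-\dim V]$. Verdier duality is denoted by $D$.

A graded Galois module is \emph{even and Tate over $\F_{q^e}$} if it vanishes in odd degrees and $\Fr^e$ acts in degree $2k$ as the scalar $q^{ek}$. Such a module is pure of weight zero. A complex $C$ on a toric variety is \emph{orbitwise Tate} if, on each orbit, $\cH^j(C)$ vanishes for odd $j$ and is a direct sum of copies of $\oql(-j/2)$ for even $j$. This property passes to direct summands, since an endomorphism of such a sheaf is a constant matrix.

\subsection{Toric background}
We follow \cite{Ful}; for toric maps see also \cite[\S2]{dMM}. A toric variety $Y$ has a lattice $N_Y$, a fan $\Delta_Y$ and a split torus $T_Y$. A cone $\s\in\Delta_Y$ gives an affine open set $U_\s$ and an orbit $O(\s)$ with closure $V(\s)$. The orbit is a quotient torus of $T_Y$, with identity $y_\s$. A toric map $f:X\to Y$ comes from a lattice map $f_N$. It sends $O(\xi)$ to $O(\ov\xi)$ by a homomorphism, where $\ov\xi$ is the smallest cone containing $f_N(\xi)$.

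\begin{num}\label{fib}
{\bf Fibrations.} A proper toric map $f$ is a \emph{fibration} if $f_*\mathcal O_X=\mathcal O_Y$, or equivalently if $f_N$ is surjective. Surjections of lattices split. Hence, for a fibration, each map $T_X\to O(\s)$ has a section which is a homomorphism, and each map $O(\xi)\to O(\ov\xi)$ is isomorphic to a projection $O(\ov\xi)\times T_\xi\to O(\ov\xi)$, with $T_\xi$ a split torus.
\end{num}

\begin{num}\label{stein}
{\bf Stein factorization.} A proper toric map factors as $X\xrightarrow{g}Z\xrightarrow{h}Y$, where $N_Z=f_N(N_X)$, the map $g$ is a proper toric fibration, and $h$ is finite and toric.
\end{num}

\begin{num}\label{res}
{\bf Resolution.} A nonsingular refinement of $\Delta_X$ exists \cite[\S2.6]{Ful}. It gives a proper toric fibration $r:W\to X$ with $W$ smooth, which is an isomorphism over $T_X$.
\end{num}

\subsection{The theorem}
Let $f:X\to Y$ be a proper toric map over $\Fq$, with Stein factorization $h\circ g$, and let $n=\dim X$. For $\zeta\in\Delta_Z$, let $h_\zeta:O(\zeta)\to O'(\zeta):=h(O(\zeta))$ be the map induced by $h$, and put
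\[
L_\zeta=h_{\zeta*}\oql,\qquad
\beta_\zeta=\frac{b+n-\dim V(\zeta)}{2},\qquad
\Ev_\zeta=\{b\in\Z\mid \beta_\zeta\in\Z\}.
\]

\begin{tm}[de Cataldo]\label{main}\leavevmode
\begin{enumerate}
\item[\rm a)] The sheaves $L_\zeta$ are lisse, semisimple and pure of weight zero, and in $D^b_m(Y,\oql)$ we have
\begin{equation}\label{dta}
Rf_*I_X\cong\bigoplus_{\zeta\in\Delta_Z}\ \bigoplus_{b\in\Ev_\zeta}
I_{\ov{O'(\zeta)}}(L_\zeta)^{\oplus s_{\zeta,b}}(-\beta_\zeta)[-b].
\end{equation}
The integers $s_{\zeta,b}\ge0$ satisfy:

{\rm i)} $s_{\zeta,b}=s_{\zeta,-b}$;

{\rm ii)} if $f$ is projective, then $s_{\zeta,b}\ge s_{\zeta,b+2l}$ for all $b\ge0$ in $\Ev_\zeta$ and all $l\ge1$.

\item[\rm b)] The complex $Rf_*\I_X$ is pure and punctually pure of weight zero. For $y\in Y(\F)$, its stalk $H^*(f^{-1}(y),\I_X)$ is even and Tate over every finite field over which $y$ and the points of $h^{-1}(y)$ are rational.

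\item[\rm c)] If $f$ is a fibration, so that $Z=Y$, then in $D^b_m(Y,\oql)$ we have
\begin{equation}\label{dtc}
Rf_*I_X\cong\bigoplus_{\s\in\Delta_Y}\ \bigoplus_{b\in\Ev_\s}
I_{V(\s)}^{\oplus s_{\s,b}}(-\beta_\s)[-b],
\end{equation}
with multiplicities satisfying {\rm i)} and {\rm ii)}.
\end{enumerate}
\end{tm}

\begin{rmk}\label{ineq}
In \cite{dC}, inequality ii) is printed as $s_{\zeta,b}\ge\sum_{l\ge1}s_{\zeta,b+2l}$. This is false for the map from $\mathbb P^4$ to a point, where $s_0=s_2=s_4=1$. The termwise inequality above is what relative hard Lefschetz gives, and it is the form used for convolution maps in \cite[\S2.2]{dCHL}.
\end{rmk}

\begin{rmk}
The conventions of \cite[\S1.2]{dC} leave the finite field in b) unspecified. Some extension of the residue field can be necessary: for $q$ odd, Frobenius swaps the two points of the fiber of $t\mapsto t^2$ over a nonsquare. For a fibration, b) holds over the residue field of $y$.
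\end{rmk}

We treat fibrations with smooth domain in Propositions \ref{fibers} and \ref{summands}. We deduce c) in \S\ref{pfc}, and then a) and b) in \S\ref{pfab}.

\section{Proof of the decomposition over the finite field}

\subsection{General facts}
Besides the standard formalism of \'etale cohomology and perverse sheaves, we use the following three facts. None of them is specific to toric varieties.

\begin{num}\label{DT}
{\bf Decomposition over $\F$.} If $\pi:W\to Y$ is proper and $W$ is smooth, then $(R\pi_*\oql)_\F$ is a finite direct sum of shifted simple perverse sheaves \cite[5.1.14, 5.3.8, 5.4.5]{BBD}.
\end{num}

\begin{num}\label{End}
{\bf Endomorphisms.} For a complex $P$, the algebras $\End(P)$ and $\End(P_\F)$ are finite dimensional. Frobenius acts on the latter by an algebra automorphism, and $\End(P)\to\End(P_\F)^{\Fr}$ is surjective \cite[(5.1.2.5)]{BBD}. Idempotents split in any triangulated category with a bounded $t$-structure \cite{LC}. Hence every complex is a finite direct sum of indecomposable ones, and an indecomposable complex has a local endomorphism ring.
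\end{num}

\begin{num}\label{RHL}
{\bf Relative hard Lefschetz.} If $f:X\to Y$ is projective and $\eta$ is the class of a relatively ample line bundle, then $\eta^i:\pH^{-i}(Rf_*I_X)\to\pH^i(Rf_*I_X)(i)$ is an isomorphism for all $i\ge0$ \cite[5.3.2, 5.4.10]{BBD}.
\end{num}

\subsection{Pavings by tori and the fibers}
A scheme $S$ is \emph{paved by tori} if it has a finite filtration by closed subsets, from $\emptyset$ to $S$, whose successive differences, with their reduced structure, are split tori.

\begin{lm}\label{tori}
Let $S$ be paved by tori.
\begin{enumerate}
\item[\rm 1)] Every eigenvalue of $\Fr$ on $H^j_c(S)$ is of the form $q^i$, with $i\in\Z$ and $2i\le j$.
\item[\rm 2)] $\Fr$ acts as a scalar on its generalized $q^i$-eigenspace $E(S)\subseteq H^{2i}_c(S)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $T$ be a split torus of dimension $d$. By the K\"unneth formula, $H^j_c(T)$ vanishes unless $d\le j\le2d$, and $\Fr$ acts on it as $q^{j-d}$. In this range $2(j-d)\le j$, with equality only for $j=2d$.

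We use induction on the length of the filtration. Write $S=T\sqcup S'$, where $T$ is the last, open, torus. The exact sequence $H^j_c(T)\to H^j_c(S)\to H^j_c(S')$ gives 1). It also gives an exact sequence $E(T)\to E(S)\to E(S')$. If $\dim T\ne i$, then $E(T)=0$, so $E(S)$ embeds in $E(S')$. If $\dim T=i$, then the composite
\[
H^{2i}_c(T)\to H^{2i}_c(S)\to H^{2i}_c(\ov T)
\]
is an isomorphism, because $\dim(\ov T\setminus T)<i$. So $E(S)$ embeds in $E(S')\oplus H^{2i}_c(\ov T)=E(S')\oplus\oql(-i)$. In both cases 2) follows.
\end{proof}

For the rest of this subsection and in the next one, $\pi:W\to Y$ is a proper toric fibration, $W$ is smooth of dimension $n$, and $K=R\pi_*\oql$.

Listing the orbits by increasing dimension paves any toric variety by tori. It also paves any closed subscheme that meets each orbit in a split torus or not at all. Therefore the three schemes
\begin{equation}\label{three}
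\pi^{-1}(U_\s),\qquad \pi^{-1}(y_\s),\qquad W\times_YW
\end{equation}
are paved by tori. Indeed, the first is a toric variety. By \ref{fib}, the second meets $O(\xi)$ in $T_\xi$ if $\ov\xi=\s$, and misses it otherwise. The third is closed in $W\times W$; it meets the orbit $O(\xi)\times O(\xi')$ in $O(\ov\xi)\times T_\xi\times T_{\xi'}$ if $\ov\xi=\ov{\xi'}$, and misses it otherwise.

\begin{pr}\label{fibers}
The complex $K$ is orbitwise Tate.
\end{pr}

\begin{proof}
Fix $\s\in\Delta_Y$, and put $O=O(\s)$, $U=U_\s$ and $F=\pi^{-1}(y_\s)$. Choose a section $s:O\to T_W$ as in \ref{fib}. Then $(t,x)\mapsto s(t)x$ is an isomorphism $O\times F\cong\pi^{-1}(O)$ over $O$. By proper base change, $\cH^j(K)|_O$ is the pull-back of the Galois module $H^j(F)$. We must therefore show that $H^*(F)$ is even and Tate over $\Fq$. As $\s$ is arbitrary, we also see that the cohomology sheaves of $K_\F$ are constant on every orbit.

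We claim that $H^*(U,C)\to H^*(O,C)$ is bijective for every complex $C$ on $U_\F$ whose cohomology sheaves are constant on orbits. Such a complex is an iterated extension of shifts of the constant sheaves on orbits, extended by zero. By induction on the dimension of the orbit, the latter lie in the triangulated category generated by the constant sheaves on the closed sets $V(\tau)\cap U$, with $\tau$ a face of $\s$. By the five lemma, it is enough to show that $H^*(V(\tau)\cap U)\to H^*(O)$ is bijective. Choose $\nu\in N_Y$ in the relative interior of $\s$. The formula $\chi^u\mapsto t^{\langle u,\nu\rangle}\chi^u$ defines a map $\mathbb A^1\times U\to U$. It preserves $V(\tau)\cap U$, it is the identity at $t=1$, and it is a retraction onto $O$ at $t=0$. The claim follows by $\mathbb A^1$-homotopy invariance.

Taking $C=K_\F$, we obtain a surjection of Galois modules
\[
H^j(\pi^{-1}(U))\xrightarrow{\ \sim\ }H^j(O\times F)\twoheadrightarrow H^j(F).
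\]
By Poincar\'e duality, the source is dual to $H^{2n-j}_c(\pi^{-1}(U))(n)$. By Lemma \ref{tori}.1, its eigenvalues are thus powers $q^i$ with $2i\ge j$. Since $F$ is proper, the same lemma gives $2i\le j$ on the target. So $H^j(F)=0$ for odd $j$, and the only eigenvalue on $H^{2i}(F)$ is $q^i$. By Lemma \ref{tori}.2, $\Fr$ acts there as a scalar.
\end{proof}

\subsection{Descent of the direct summands}

\begin{pr}\label{summands}
Every indecomposable direct summand $P$ of $K$ in $D^b_m(Y,\oql)$ is isomorphic to $\I_{V(\s)}(-k)[-2k]$, for some $\s\in\Delta_Y$ and $k\in\Z$.
\end{pr}

\begin{proof}
Since $W$ is smooth and $\pi$ is proper, $K=D(K(n)[2n])$. Hence $R\mathcal Hom(K,K)=D(K\otimes K(n)[2n])$. Duality and the K\"unneth formula give an isomorphism of Galois modules
\begin{equation}\label{conv}
\End(K_\F)\cong H^{2n}_c(Y,K\otimes K(n))^\vee\cong\bigl(H^{2n}_c(W\times_YW)(n)\bigr)^\vee .
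\end{equation}
Apply Lemma \ref{tori} to $W\times_YW$. We find that the eigenvalues of $\Fr$ on $\End(K_\F)$ are powers $q^m$ with $m\ge0$, and that $\Fr$ is the identity on the generalized $1$-eigenspace. The same then holds for the $\Fr$-stable subspace $A=\End(P_\F)$.

Let $A_m\subseteq A$ be the generalized $q^m$-eigenspace. Since $\Fr$ is an algebra automorphism, $A=\bigoplus_{m\ge0}A_m$ is a graded algebra. Its ideal $\bigoplus_{m>0}A_m$ is nilpotent, because $A$ is finite dimensional. By \ref{End}, $A_0=A^{\Fr}$ is a nonzero quotient of the local ring $\End(P)$. Therefore $A$ is local.

By \ref{DT}, the identity of $P_\F$ is a finite sum of endomorphisms, each of which factors through a shifted simple perverse sheaf. As $A$ is local, one of them is invertible. So $P_\F[d]$ is a simple perverse sheaf for some $d$. Base change to $\F$ is $t$-exact and kills no nonzero object, so $P[d]$ is also a simple perverse sheaf. Thus $P[d]=I_V(L)$, where the support $V$ is irreducible and $L$ is a simple lisse sheaf on a smooth dense open subset of $V$ \cite[4.3.1]{BBD}.

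By Proposition \ref{fibers}, $P$ is orbitwise Tate. So $V$ is a union of orbits, and hence $V=V(\s)$ for some $\s$. We may shrink the domain of $L$ so that it lies in $O(\s)$. There $L=\cH^{d-\dim V}(P)$, so $d-\dim V$ is an even number $2k$ and $L$ is a direct sum of copies of $\oql(-k)$. Since $L$ is simple, there is exactly one copy.
\end{proof}

\begin{rmk}
Proposition \ref{fibers} and purity would not suffice for the splitting. On $\mathbb P^1$ over $\Fq$, the group $\Hom(\oql(-1)[-2],\oql[1])$ is the line of Frobenius coinvariants of $H^2(\mathbb P^1)(1)$. A nonzero element defines a pure, orbitwise Tate complex which splits over $\F$ but not over $\Fq$. It is (\ref{conv}) that excludes such extensions.
\end{rmk}

\subsection{Proof of Theorem \ref{main}.c}\label{pfc}
Let $f$ be a proper toric fibration, and let $r:W\to X$ be a resolution as in \ref{res}. Apply Proposition \ref{summands} to $r$. Since $Rr_*\oql$ restricts to $\oql$ on $T_X$, one of its indecomposable summands is $\I_X$. Hence $Rf_*\I_X$ is a direct summand of $R\pi_*\oql$, where $\pi=f\circ r$ is a proper toric fibration with smooth domain.

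By Propositions \ref{fibers} and \ref{summands}, $Rf_*\I_X$ is orbitwise Tate and is a direct sum of complexes $\I_{V(\s)}(-k)[-2k]$. After a shift by $n$, such a summand becomes $I_{V(\s)}(-k)[-b]$ with $b=2k-n+\dim V(\s)$. Thus $b\in\Ev_\s$ and $k=\beta_\s$, which proves (\ref{dtc}).

Over $\F$, the number $s_{\s,b}$ is the multiplicity of $I_{V(\s)}$ in $\pH^b(Rf_*I_X)$. Both $Rf_*I_X$ and $I_{V(\s)}$ are self-dual over $\F$, which gives i). If $f$ is projective and $b\ge0$, the isomorphism $\eta^{b+2}$ of \ref{RHL} factors through $\eta:\pH^b\to\pH^{b+2}$. This last map is therefore surjective, so $s_{\s,b}\ge s_{\s,b+2}$, which gives ii). \qed

\subsection{Proof of Theorem \ref{main}.a and b}\label{pfab}
Let $f=h\circ g$ be as in \ref{stein}. The map $h_\zeta$ is an isogeny of split tori, so in suitable coordinates it is $(t_i)\mapsto(t_i^{m_i})$ with all $m_i\ge1$. Splitting off from each $m_i$ the largest power of the characteristic, we write $h_\zeta$ as a finite universal homeomorphism followed by a finite \'etale cover. So $L_\zeta$ is the lisse sheaf given by a permutation representation of the arithmetic fundamental group of $O'(\zeta)$. This representation has finite image. Hence $L_\zeta$ is semisimple and pure of weight zero.

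Let $j:O(\zeta)\to Z$ and $j':O'(\zeta)\to Y$ be the inclusions, so that $hj=j'h_\zeta$. The maps $h$ and $h_\zeta$ are finite, so $h_*j_!=j'_!h_{\zeta*}$ and $h_*Rj_*=Rj'_*h_{\zeta*}$. Moreover $h_*$ is $t$-exact \cite[4.1.3]{BBD}, so it preserves images of maps of perverse sheaves. The definition of the intermediate extension now gives
\[
h_*I_{V(\zeta)}=I_{\ov{O'(\zeta)}}(L_\zeta).
\]
Applying $h_*$ to the decomposition (\ref{dtc}) for $g$, we obtain (\ref{dta}), with the multiplicities of $g$. These satisfy i). They satisfy ii) as well, since an $f$-ample line bundle is $g$-ample. This proves a).

For b), proper base change and the finiteness of $h$ give
\[
H^*(f^{-1}(y),\I_X)=\cH^*(Rf_*\I_X)_y=\bigoplus_{z\in h^{-1}(y)}\cH^*(Rg_*\I_X)_z .
\]
Over a finite field over which $y$ and all the points $z$ are rational, this is a direct sum of Galois modules. Each term is even and Tate, because $Rg_*\I_X$ is orbitwise Tate by \S\ref{pfc}. In particular, $Rf_*\I_X$ is punctually pure of weight zero. Its Verdier dual is $Rf_*\I_X(n)[2n]$, which is then also punctually pure of weight zero. So both complexes have weights $\le0$, that is, $Rf_*\I_X$ is pure of weight zero. \qed

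\end{document}
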